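\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Ass}[Def]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Almost ballistic motion of a Brownian polymer with odd and compactly supported interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one--dimensional Brownian polymer of Durrett and Rogers, started from the empty environment.
We construct an odd, Lipschitz continuous and compactly supported interaction for which, at every noise level, the polymer escapes to each of $\pm\infty$ with positive probability, at a rate between $t/(\log t)^A$ and $Ct/\log t$.
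Hence symmetry and finite range imply neither a zero--one law for directional transience nor any polynomial rate in the law of large numbers.
We also prove that a logarithmic loss is unavoidable for every motion with bounded backtracking.
The interaction is repulsive except on two short intervals, and the Durrett--Rogers conjecture itself is not decided here.
The proof combines exit estimates for a linear well with a change of measure on short time intervals.\\
\textbf{2020 Mathematics Subject Classification}: 60K35; 60H10; 60F15\\
\textbf{Keywords}: Brownian polymer; Self--interacting diffusion; Path--dependent drift; Transience; Girsanov theorem
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X_t)_{t\geq 0}$ solve the path--dependent stochastic differential equation
\begin{align}\label{SDE}
	\rd X_t=\rd B_t+F_t(X_t)\,\rd t,\quad F_t(x):=\int_0^t f(x-X_s)\,\rd s,\quad X_0=0,
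\end{align}
where $B$ is a one--dimensional Brownian motion with variance $\sigma^2>0$ per unit time, and the interaction $f:\real\to\real$ is bounded and Lipschitz continuous.
The equation has a unique strong solution.
It was proposed by Durrett and Rogers \cite{DR} as a model for the end of a growing polymer, following Norris, Rogers and Williams \cite{NRW}.

For compactly supported $f$, Durrett and Rogers proved that $|X_t|$ grows at most linearly.
Linear growth occurs if $f\geq0$ and $f(0)>0$, and in that case Cranston and Mountford \cite{CM} proved the existence of the speed.
Such an interaction prescribes a direction.
If $f$ is odd, then $X$ and $-X$ have the same law, and a direction can only be chosen spontaneously.
Mountford and Tarr\`es \cite{MT} showed that this happens for the long range repulsion $f(x)=x/(1+|x|^{1+\beta})$ with $\beta\in(0,1)$.
In the opposite direction, attractive interactions can make the path converge (see \cite{CLJ,HR}).

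For odd interactions of short range, the basic open problem is the conjecture of Durrett and Rogers that $X_t/t\to0$ almost surely when $xf(x)\geq0$ (see \cite{DR}, and Conjecture 1 in \cite{TTV}).
Symmetry does not prove it, since there is no general zero--one law for the direction of escape.
The conjectured order of $X_t$ is $t^{2/3}$, as for the true self--avoiding walk and its scaling limit \cite{APP,To,TW}.
The closest result is due to Tarr\`es, T\'oth and Valk\'o \cite{TTV}, who treated $f=-b'$ with $b$ smooth, integrable and of positive type.
After adding a stationary Gaussian initial drift profile, they proved that $X_t/t\to0$, and that $\e[X_t^2]=O(t^{3/2})$ if $\int b>0$.
Their argument rests on the invariant measure and does not apply to the empty initial environment of \eqref{SDE}.
On the lattice, Erschler, T\'oth and Werner \cite{ETW} described a variety of regimes, partly by simulation, for symmetric walks with competing interactions.

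These works leave open what symmetry and finite range alone can enforce.
Can such a polymer choose a direction and escape to infinity?
If so, is its displacement at least bounded by $t^{\alpha}$ for some $\alpha<1$?
We are not aware of an earlier odd and compactly supported $f$ for which $X_t\to\infty$ with positive probability.

Our purpose is to answer both questions.
We give an explicit odd and compactly supported $f$ such that, with positive probability,
\begin{align*}
	\frac{t}{(\log t)^A}\leq X_t\leq\frac{Ct}{\log t}\quad\text{for all large }t.
\end{align*}
Thus the general linear bound of Durrett and Rogers is optimal for odd interactions, up to a power of the logarithm.
This falls short of a counterexample to their conjecture, for two reasons: the speed on the above event is still zero, and our $f$ is negative on a short subinterval of $(0,\infty)$.

The mechanism is as follows.
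When the polymer has spent a long time $m$ near one point, this mass creates a potential well at a fixed distance ahead.
The polymer is pushed into the well and stays there until its own repulsion cancels the curvature.
An exit to the right decreases the mass of the next stay.
An exit to the left leads to a detour, after which the mass has increased.
In both cases the polymer advances, except with a probability that is stretched exponentially small in $m$.
The walls of the well have a fine asymmetry, so that the preferred exit alternates as $\log\log m$ increases.
The mass is therefore held at each of a sequence of levels for a very long time, and passes to the next level by rare exits against the bias.
It grows fast enough to make the errors summable, but only like a power of $\log t$.
The exit from the well is a slow passage through an instability, and the confinement estimate before the exit follows the pathwise approach of Berglund and Gentz \cite{BG}.
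We prove all the estimates that we need.

The rest of the paper is organized in five sections.
Section \ref{Sec_main} defines the interaction and states the results.
Section \ref{Sec_well} studies the exit from one well.
In subsection \ref{Sub_cycle} we combine these exits into cycles, and in subsection \ref{Sub_growth} we control the growth of the mass and prove the main theorem.
Section \ref{Sec_upper} proves the upper bound, and the Appendix contains two Gaussian estimates.

\subsection*{Notations}
We write $(\mathcal F_t)_{t\ge0}$ for the filtration of $B$, and $\mu_t:=\int_0^t\delta_{X_s}\rd s$ for the occupation measure, so that $F_t=f*\mu_t$.
The total mass of a measure $\nu$ is $|\nu|$.
We fix
\begin{align*}
	\delta:=\frac1{200},\quad \gamma:=10^{-6},\quad \eps:=10^{-11},\quad \eta:=10^{-17},
\end{align*}
with no attempt at optimization.
For a large parameter $m$ we put
\begin{align*}
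	r=r(m):=m^{-1/200},\quad \varrho=\varrho(m):=m^{-1/50}.
\end{align*}
The positive constants $c,C$, and those in $O(\cdot)$, may change from line to line.
They may depend on $\sigma$ and $f$, and in section \ref{Sec_well} on the constant $D$ of Assumption \ref{Ass_well}, but never on $m$.
Estimates involving $m$ are asserted for all sufficiently large $m$.

\section{Brownian polymers with odd and compactly supported interaction}\label{Sec_main}

In this section, we construct the interaction and state our results.

\subsection{Construction of the interaction}

For $y\in(0,1/10]$ define
\begin{align*}
	\psi_+(y):=y^{100},\quad \psi_-(y):=y^{q(y)},\quad q(y):=99+\eps-\sin\log\log(1/y),
\end{align*}
and set $\psi_\pm(y):=0$ for $y\leq0$.
With $s=\log\log(1/y)$ we have $y\psi_-'(y)/\psi_-(y)=q(y)-\cos s$.
Hence both functions are $C^1$ and nondecreasing, and
\begin{align}\label{psi}
	y^{101}\leq\psi_\pm(y)\leq y^{98},\qquad 97\leq\frac{y\psi_\pm'(y)}{\psi_\pm(y)}\leq102,\qquad y\in(0,1/10].
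\end{align}
In particular $\lambda^{97}\leq\psi_\pm(\lambda y)/\psi_\pm(y)\leq\lambda^{102}$ for $\lambda\geq1$ and $\lambda y\le 1/10$.

Let $g_0$ be the continuous piecewise linear function with vertices
\begin{align*}
	\left(-\tfrac{33}{34},\tfrac14\right),~
	\left(-\tfrac34,\tfrac14\right),~
	\left(-\tfrac1{80},\tfrac1{160}\right),~
	\left(\tfrac1{80},-\tfrac1{160}\right),~
	\left(\tfrac1{10},-\tfrac9{320}\right),~
	\left(\tfrac15,0\right),
\end{align*}
with slope $-17/2$ to the left of the first vertex and slope $0$ to the right of the last.
For an open interval $I$ put $\theta^\pm_I(y):=\psi_\pm(\mathrm{dist}(y,\real\setminus I))$, and define
\begin{align*}
	g:=g_0+\theta^+_{(-1,-24/25)}-\theta^-_{(-1/25,0)}+\theta^+_{(0,1/25)}+\theta^+_{(1/20,1/5)}.
\end{align*}
Finally, fix any $\ell\geq5$ and let
\begin{align}\label{def_f}
	f(x):=\min\{x,\,g(x-\ell)\},\quad f(-x):=-f(x),\qquad x\geq0.
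\end{align}
Then $f$ is odd, Lipschitz continuous and supported in $[-\ell-1/5,\ell+1/5]$.
It satisfies $f(x)=x$ for $|x|\leq2$, and $f(\ell+y)=g(y)$ for $y\geq-6/5$.

\begin{Lem}\label{Lem_g}
	For $|y|\leq1/100$ it holds that
	\begin{align}\label{local}
	\begin{split}
		g(y)&=-\tfrac12y+\psi_+(y)-\psi_-(-y),\qquad g(-1+y)=\tfrac12-\tfrac{17}2y+\psi_+(y),\\
		g(\tfrac1{20}+y)&=-\tfrac1{64}-\tfrac14y+\psi_+(y),\qquad\quad~ g(-\tfrac{19}{20}+y)=\tfrac14.
	\end{split}
	\end{align}
	Moreover, with $h(z):=8g(z)+\frac12g(z-1)$:
	\begin{itemize}
		\item[(i)] $g(y)>0$ for $y<0$, and hence $f>0$ on $(0,\ell)$;
		\item[(ii)] $g(y)+y/2$ is negative on $(-1,0)$ and positive on $(0,\infty)$;
		\item[(iii)] $g(y)+y/2+8(y+1)>0$ for $y>-1$;
		\item[(iv)] $h(z)>0$ for $z<1/20$, and $h(z)+2(z-1/20)>0$ for $z>1/20$.
	\end{itemize}
\end{Lem}
\begin{proof}
	The identities \eqref{local} are read off from the definition.
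	For (i), note that $g_0(y)\geq|y|/3$ on $[-3/4,0]$, while the negative bump is at most $|y|^{98}$.

	The function $g_0(y)+y/2$ equals $-8(y+1)$ on $(-1,-33/34]$ and is at most $-1/8$ on $[-33/34,-3/4]$.
	It is negative on $[-3/4,-1/80)$, zero on $[-1/80,1/80]$ and positive afterwards.
	The two bumps adjacent to $0$ give the strict signs on $[-1/80,1/80]\setminus\{0\}$, and the first bump is too small to change the sign.
	This proves (ii).

	The function $g_0(y)+y/2+8(y+1)$ vanishes on $(-1,-33/34]$, where the first bump is positive.
	It then increases strictly, and exceeds $1$ on the support of the negative bump.
	This proves (iii).

	For $z\leq0$, (iv) follows from (i).
	Let $h_0(z):=8g_0(z)+\frac12g_0(z-1)$.
	On $[0,1/20]$ we have $h\geq h_0$, and $h_0$ decreases strictly to $h_0(1/20)=0$.
	The function $h_0(z)+2(z-1/20)$ vanishes on $[1/20,1/10]$ and has slope at least $7/4$ afterwards.
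	The last bump is positive on $(1/20,1/10]$.
	The negative bump contributes only for $z\in(24/25,1)$, where that function exceeds $1$.
\end{proof}

\subsection{Main results}

\begin{Thm}\label{main_1}
	There is an absolute constant $A$ with the following property.
	Let $f$ be defined by \eqref{def_f} and let $\sigma>0$.
	Then there exists $C>0$ such that, with positive probability, the solution of \eqref{SDE} satisfies
	\begin{align*}
		\sup_{0\leq s\leq t}(X_s-X_t)\leq3\ell\quad\text{for all }t\geq0,
		\qquad
		\frac{t}{(\log t)^A}\leq X_t\leq\frac{Ct}{\log t}\quad\text{for all large }t.
	\end{align*}
	The same holds for $-X$, with the same probability.
\end{Thm}

\begin{Rem}
	\begin{itemize}
		\item[(i)]
		It follows that $\p(X_t\to\infty)=\p(X_t\to-\infty)\in(0,1/2]$.
		Moreover $\e[|X_t|]\geq ct/(\log t)^A$ for large $t$, and $X_t/t^\alpha$ is not tight for any $\alpha<1$.
		\item[(ii)]
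		The time change $t\mapsto\lambda^{-1/2}t$ turns the polymer with interaction $\lambda f$ and $\sigma=1$ into the polymer with interaction $f$ and $\sigma=\lambda^{-1/4}$.
		So the theorem holds at every coupling $\lambda>0$, however weak.
		\item[(iii)]
		On $(0,\infty)$ the function $f$ is negative only in $(\ell,\ell+1/5)$, where $f\geq-1/32$, while $\max f\geq\ell/2$.
		For large $\ell$ the attractive part is thus an arbitrarily small fraction of $f$, both in the supremum norm and in $L^1$.
	\end{itemize}
\end{Rem}

The upper bound in Theorem \ref{main_1} is a special case of a general fact.
It shows that, among motions with bounded backtracking, only the power of the logarithm can be improved.

\begin{Prop}\label{main_2}
	Let $f$ be any Lipschitz continuous function with compact support, and let $R>0$.
	There exists $C=C(f,\sigma,R)$ such that $\limsup_{t\to\infty}t^{-1}X_t\log t\leq C$ almost surely on the event
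	\begin{align*}
		\Omega_R:=\{X_s-X_t\leq R\text{ for all }0\leq s\leq t\}.
	\end{align*}
\end{Prop}

\section{Exit from a linear well}\label{Sec_well}

In this section, we study one stay of the polymer in a well.
The origins of time and space are placed at the start of the stay and at the bottom of the well.

\subsection{Exit time and exit side}

\begin{Ass}\label{Ass_well}
	Let $D\geq1$ be a constant, and suppose the following.
	\begin{itemize}
		\item[(i)]
		The number $\kappa$ belongs to $[m/3,9m]$, and $\nu$ is a measure on $[-D\varrho,D\varrho]$ with $|\nu|\in[m/3,9m]$.
		We set $b_+(y):=\int\psi_+(y-z)\nu(\rd z)$.
		In the \emph{two--sided case} we set $b_-(y):=\int\psi_-(z-y)\nu(\rd z)$, and in the \emph{one--sided case} $b_-:=0$.
		\item[(ii)]
		The function $e$ is continuous, with $|e|\leq D$ on $[-2r,2r]$ and $|e|\leq Dm^{1/10}$ on $[-\delta,\delta]$.
		\item[(iii)]
		The process $Y$ starts at a point with $|Y_0|\leq3m^{-1/60}$.
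		Up to its exit time $\tau'$ from $(-\delta,\delta)$ it satisfies
		\begin{align}\label{well}
			\rd Y_t=\rd B_t+\Big\{-\kappa Y_t+(b_+-b_-+e)(Y_t)+\int_0^t(Y_t-Y_s)\,\rd s\Big\}\rd t.
		\end{align}
	\end{itemize}
\end{Ass}

Let $\tau$ be the exit time from $(-r,r)$.
We call the exit \emph{regular} if
\begin{align*}
	\kappa-m^{1/20}\leq\tau\leq\kappa,\qquad \tau'-\tau\leq m^{-1/4},\qquad |Y_t|\leq\varrho\ \text{ for }1\leq t\leq\kappa-m^{1/20}.
\end{align*}
The effective positions $w_\pm=w_\pm(m)$ of the two walls are defined by
\begin{align*}
	m\,w_\pm\,\psi_\pm(w_\pm)=1.
\end{align*}
Thus $w_+=m^{-1/101}$ and $w_-=m^{-1/(Q(m)+1)}$, where $Q(m):=q(w_-(m))\in[98+\eps,100+\eps]$.
Comparing the exponents gives
\begin{align}\label{ratio}
\begin{split}
	&m^{-1/99}\leq w_\pm\leq m^{-1/102},\qquad w_-\leq m^{\eps}w_+,\\
	&Q(m)\leq99.5\ \Rightarrow\ w_+\geq m^{6\gamma}w_-,\qquad
	Q(m)\geq100+\eps/2\ \Rightarrow\ w_-\geq m^{6\eta}w_+.
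\end{split}
\end{align}

\begin{Prop}\label{Prop_well}
	Suppose that Assumption \ref{Ass_well} holds.
	\begin{itemize}
		\item[(i)] The exit is regular, except with probability $C\exp(-m^\gamma)$.
		\item[(ii)] In the one--sided case, $\p(Y_{\tau'}=-\delta)\leq C\exp(-m^\gamma)$.
		\item[(iii)] In the two--sided case, $\p(Y_{\tau'}=-\delta)\geq2\exp(-m^{8\eps})$. Moreover,
		\begin{align*}
			\p(Y_{\tau'}=\delta)&\leq C\exp(-m^\gamma)\quad\text{if }Q(m)\leq99.5,\\
			\p(Y_{\tau'}=-\delta)&\leq C\exp(-m^\eta)\quad\text{if }Q(m)\geq100+\eps/2.
		\end{align*}
	\end{itemize}
\end{Prop}

We prove this through five lemmas.
From now on we put $w_-:=\infty$ in the one--sided case, and
\begin{align*}
	w:=\min\{w_+,w_-\},\qquad H\in[m^\eta,m^\gamma],\qquad u^*:=H^3w^{-2},
\end{align*}
where $H$ is a parameter.
For large $m$ we have $D\varrho\ll m^{-1/60}\ll w$, $H^5w\ll r$ and $u^*\ll m^{1/20}$.

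\subsection{Confinement and escape}

Set
\begin{align*}
	u_t:=\kappa-t,\quad Z_t:=\int_0^tY_s\,\rd s,\quad \beta_t:=(b_+-b_-+e)(Y_t).
\end{align*}
Then the drift in \eqref{well} is $\beta_t-u_tY_t-Z_t$.
For $t\leq\tau'\wedge(\kappa-1)$ we introduce
\begin{align*}
	S_t:=u_tY_t+Z_t,\quad V_t:=Z_t/u_t,\quad\text{so that}\quad Y_t=S_t/u_t-V_t.
\end{align*}
A direct computation gives
\begin{align*}
	\rd S_t=u_t\,\rd Y_t=u_t\{\rd B_t+(\beta_t-S_t)\rd t\},\qquad \rd V_t=S_tu_t^{-2}\rd t.
\end{align*}
With $\Lambda_t:=\int_0^tu_s\rd s$ we obtain
\begin{align}\label{rep}
\begin{split}
	S_t&=\kappa Y_0e^{-\Lambda_t}+N_t+\int_0^te^{\Lambda_s-\Lambda_t}u_s\beta_s\,\rd s,\\
	V_t&=k(0,t)Y_0+M_t+\int_0^tk(s,t)\beta_s\,\rd s,
\end{split}
\end{align}
where
\begin{align*}
	k(s,t):=u_s\int_s^te^{\Lambda_s-\Lambda_v}u_v^{-2}\rd v,\quad
	N_t:=\int_0^te^{\Lambda_s-\Lambda_t}u_s\,\rd B_s,\quad
	M_t:=\int_0^tk(s,t)\,\rd B_s.
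\end{align*}
For $s\leq v\leq\kappa-1$ we have $\Lambda_v-\Lambda_s\geq u_s(v-s)/2$ and $u_s\leq(1+v-s)u_v$.
Therefore
\begin{align}\label{kernel}
	0\leq k(s,t)\leq Cu_s^{-2},\qquad
	\frac{\kappa e^{-\Lambda_t}}{u_t}\leq(1+t)e^{-\kappa t/2}\leq1,\qquad
	\int_0^te^{\Lambda_s-\Lambda_t}u_s\,\rd s\leq1.
\end{align}
By Lemma \ref{App_2}, the event
\begin{align*}
	\mathcal G_H:=\{|N_t|\leq Hu_t^{1/2}\text{ and }|M_t|\leq Hu_t^{-1}\text{ for all }t\in[0,\kappa-1]\}
\end{align*}
has probability at least $1-e^{-H}$.

\begin{Lem}\label{Lem_conf}
	On $\mathcal G_H$ we have $|Y_t|<w$ and $|Z_t|\leq C/w$ for all $t\leq\kappa-u^*$.
	Moreover $|Y_t|\leq\varrho$ for $1\leq t\leq\kappa-m^{1/20}$.
\end{Lem}
\begin{proof}
	For $|y|\leq3w$, \eqref{psi} and the definition of $w_\pm$ give $b_\pm(y)\leq C/w$.
	Hence $|\beta_t|\leq C/w$ until $Y$ leaves $(-w,w)$.
	Up to that time, \eqref{rep} and \eqref{kernel} yield $|V_t|\leq C/(wu_t)$, that is $|Z_t|\leq C/w$, and
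	\begin{align*}
		|Y_t|\leq|Y_0|(1+t)e^{-\kappa t/2}+Hu_t^{-1/2}+\frac{C}{wu_t}.
	\end{align*}
	If $u_t\geq u^*$, the right hand side is at most $3m^{-1/60}+H^{-1/2}w+CH^{-3}w<w$.
	So $Y$ does not leave $(-w,w)$ by time $\kappa-u^*$.
	If $t\geq1$ and $u_t\geq m^{1/20}$, the right hand side is $O(m^{\gamma-1/40})$, which is less than $\varrho$.
\end{proof}

The next lemma says that $Y$ does not come back once it is well beyond a wall.
Its version with the sign $-$ concerns the two--sided case only.

\begin{Lem}\label{Lem_esc}
	Let $R\in[w,r]$ and let $\zeta$ be a stopping time.
	On the event where $\zeta\in[\kappa-u^*,\kappa]$, $\zeta<\tau'$, $Y_\zeta=\pm R$ and
	\begin{align}\label{esc}
		m\psi_\pm(R)\geq H^3\left(u^*R+|Z_\zeta|+1/w\right),
	\end{align}
	the following holds except with conditional probability $e^{-H}$.
	The process $Y$ reaches $\pm\delta$ before $\pm R/2$, within time $C/(m\psi_\pm(R))$.
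\end{Lem}
\begin{proof}
	We take the sign $+$.
	Let $y\in[R/2,\delta]$, and consider $t\in[\zeta,\zeta+1]$ with $t\le\tau'$.
	Then $b_-(y)=0$, and by \eqref{psi},
	\begin{align*}
		b_+(y)\geq\tfrac m3\psi_+(y/2)\geq c\,m\psi_+(R)\,y/R.
	\end{align*}
	On the other hand, \eqref{esc} gives
	\begin{align*}
		|u_ty+Z_t|+D\leq u^*y+|Z_\zeta|+1+D\leq CH^{-3}m\psi_+(R)\,y/R.
	\end{align*}
	For $y\geq2r$ we also have $b_+(y)\geq cm^{0.49}\gg Dm^{1/10}$, which takes care of $e$ in that range.
	So the drift is at least $v:=c\,m\psi_+(R)$ on $[R/2,\delta]$.
	Since $v$ is large and $vR\geq cH^3$, Lemma \ref{App_1} gives the claim.
\end{proof}

\begin{Lem}\label{Lem_exit}
	It holds that $\p(\tau>\kappa)\leq\exp(-cr^{-2})$.
\end{Lem}
\begin{proof}
	Choose $\lfloor r^{-2}\rfloor$ consecutive intervals of length $r^2$ in $[\kappa-1,\kappa]$.
	On such an interval $[s,s+r^2]$ and before $\tau$, the drift equals $(b_+-b_-)(Y_t)-Z_s+O(1)$.
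	The function $b_+-b_-$ is continuous and nondecreasing.
	So there is an $\mathcal F_s$--measurable point $y_0\in[-r,r]$ such that
	\begin{align*}
		(y-y_0)\{(b_+-b_-)(y)-Z_s\}\geq0,\quad y\in[-r,r].
	\end{align*}
	By Tanaka's formula, on $\{\tau>s+r^2\}$,
	\begin{align*}
		2r\geq|Y_{s+r^2}-y_0|\geq\int_s^{s+r^2}\mathrm{sgn}(Y_t-y_0)\,\rd B_t-Cr^2.
	\end{align*}
	Take $\mathrm{sgn}(0)=1$ and extend the integrand by $1$ after $\tau$.
	Given $\mathcal F_s$, the integral is then centered Gaussian with variance $\sigma^2r^2$, and it exceeds $3r$ with probability at least $c$.
	Iterating over the intervals proves the lemma.
\end{proof}

\subsection{The preferred side and the opposite side}

\begin{Lem}\label{Lem_side}
	Suppose that $w_\mp\geq H^6w_\pm$.
	Then $Y_\tau=\pm r$ and $Y_{\tau'}=\pm\delta$, except with probability $Ce^{-H}$.
\end{Lem}
\begin{proof}
	The proof uses only \eqref{psi}, so we may assume that $w=w_+$ and $w_-\geq H^6w$.
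	Put
	\begin{align*}
		R:=Hw,\qquad L:=H^5w,\qquad u_*:=H^{-7}w^{-2},
	\end{align*}
	and let $\zeta$ be the exit time from $(-L,R)$.
	We work on $\mathcal G_H$, where $\zeta>\kappa-u^*$.
	Since $L\leq w_-/H$, \eqref{psi} gives $b_-\leq CH^{-97}/L$ on $[-L,R]$.
	Hence $\widetilde e:=e-b_-$ satisfies $|\widetilde e|\leq1/L$ there.
	By Lemma \ref{Lem_conf},
	\begin{align}\label{Z_crude}
		|Z_t|\leq C/w+u^*L\leq CH^8/w,\quad t\leq\zeta\wedge\kappa.
	\end{align}

	(Time spent near the right wall).
	Define
	\begin{align*}
		G_t:=b_+(Y_t)-u_tY_t-Z_t,\qquad
		\Phi_t:=\int_{-\infty}^{Y_t}b_+(y)\,\rd y-\tfrac12u_tY_t^2-Z_tY_t.
	\end{align*}
	The drift of $Y$ is $G_t+\widetilde e(Y_t)$, and It\^o's formula gives
	\begin{align*}
		\rd\Phi_t=G_t\,\rd B_t+\Big\{G_t^2+G_t\widetilde e(Y_t)+\frac{\sigma^2}2\big(b_+'(Y_t)-u_t\big)-\frac12Y_t^2\Big\}\rd t.
	\end{align*}
	For $\kappa-u^*\leq t\leq\zeta\wedge\kappa$ we have $|\Phi_t|\leq CH^{103}$, by \eqref{Z_crude} and $b_+(R)\leq CH^{102}/w$.

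	Let $U=2^ju_*\leq u^*$ with an integer $j\geq0$, and let $I_U$ be the interval of times $t\leq\zeta$ with $U\leq u_t\leq(2U)\wedge u^*$.
	There are at most $C\log H$ such intervals.
	By the exponential supermartingale inequality, outside an event of probability $e^{-H}$ we have, for all of them,
	\begin{align*}
		\int_{I_U}G_t\,\rd B_t+\frac12\int_{I_U}G_t^2\,\rd t\geq-\sigma^2H^2.
	\end{align*}
	Note that $G^2+G\widetilde e\geq\frac12G^2-\frac12L^{-2}$, $L^{-2}\leq U$ and $H^{103}\leq U^2$.
	Integrating $\rd\Phi_t$ over $I_U$ therefore gives
	\begin{align*}
		\int_{I_U}b_+'(Y_t)\,\rd t\leq CU^2.
	\end{align*}
	Since $\psi_+(y)\leq y\psi_+'(y)$, we have $b_+(y)\leq2Rb_+'(y)$ for $y\leq R$.
	Thus $\int_{I_U}u_t^{-2}b_+(Y_t)\rd t\leq CR$.
	The times with $u_t\geq u^*$ contribute at most $C/(wu^*)\leq Cw$ to the same integral.
	Summing, and using \eqref{rep} and \eqref{kernel}, we obtain for $t\leq\zeta\wedge(\kappa-u_*)$,
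	\begin{align}\label{V_bound}
		V_t\leq C\kappa^{-2}+\frac{H}{u_*}+CR\log H+\frac{C}{Lu_*}\leq CH^2w.
	\end{align}

	(No exit at $-L$).
	For the same times, $\beta_t\geq-1/L$.
	Hence \eqref{rep}, \eqref{kernel} and \eqref{V_bound} give
	\begin{align*}
		Y_t=\frac{S_t}{u_t}-V_t\geq-|Y_0|-Hu_*^{-1/2}-\frac1{Lu_*}-CH^2w\geq-CH^{9/2}w>-L.
	\end{align*}

	(Exit at $R$).
	Suppose that $\zeta>\kappa-u_*$.
	During $[\kappa-u_*-1,\kappa-u_*]$ the drift is at least
	\begin{align*}
		-u_t(Y_t+V_t)-1/L\geq-(u_*+1)(R+CH^2w)-1/L\geq-C/L,
	\end{align*}
	and $Y$ stays in an interval of length at most $2L$.
	So the increments of $B$ over $\lfloor L^{-2}\rfloor$ consecutive intervals of length $L^2$ are all at most $CL$.
	This has probability at most $\exp(-cL^{-2})\leq e^{-H}$.

	Therefore, except with probability $Ce^{-H}$, we have $\zeta\in[\kappa-u^*,\kappa]$ and $Y_\zeta=R$.
	Now $m\psi_+(R)\geq H^{97}/w$, so \eqref{Z_crude} implies \eqref{esc}.
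	Lemma \ref{Lem_esc} completes the proof.
\end{proof}

The last lemma bounds from below the probability of an exit to the left, whichever side is preferred.
We force this exit by a change of measure on a time interval of length $1/u^*$.

\begin{Lem}\label{Lem_force}
	In the two--sided case, $\p(Y_{\tau'}=-\delta)\geq2\exp(-m^{8\eps})$.
\end{Lem}
\begin{proof}
	Take $H=m^\eps$, $R:=H^2w$ and $t_1:=\kappa-u^*$.
	By \eqref{ratio}, $w_-\leq Hw$.
	By Lemma \ref{Lem_conf}, with probability at least $1/2$ we have $|Y_t|\leq w$ on $[0,t_1]$ and $|Z_{t_1}|\leq C/w$.
	Independently of $\mathcal F_{t_1}$, consider the event
	\begin{align*}
		|B_{t_1+s}-B_{t_1}+4u^*Rs|\leq w\quad\text{for all }0\leq s\leq1/u^*.
	\end{align*}
	Since $u^*R^2=H^7$ and $u^*w^2=H^3$, Lemma \ref{App_1} (ii) shows that its probability is at least $\frac12\exp(-8H^7/\sigma^2)$.

	Suppose that both events occur.
	For $s\leq1/u^*$, as long as $Y$ has stayed in $[-R,3w]$, the drift is at most $u^*R+C/w\leq2u^*R$.
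	Hence $Y_{t_1+s}\leq2w-2u^*Rs$, and $Y$ hits $-R$ by time $t_1+1/u^*$.
	At the hitting time $|Z|\leq C/w$, and
	\begin{align*}
		m\psi_-(R)\geq(R/w_-)^{97}/w_-\geq H^{96}/w.
	\end{align*}
	So Lemma \ref{Lem_esc} applies at that stopping time.
	We obtain $\p(Y_{\tau'}=-\delta)\geq\frac18\exp(-8H^7/\sigma^2)\geq2\exp(-H^8)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_well}]
	Statements (ii) and (iii) follow from Lemma \ref{Lem_force}, from \eqref{ratio}, and from Lemma \ref{Lem_side} with $H=m^\gamma$ or $H=m^\eta$.

	For (i) take $H=m^\gamma$.
	Lemmas \ref{Lem_conf} and \ref{Lem_exit} give the required bound on $|Y_t|$, together with $\kappa-u^*\leq\tau\leq\kappa$ and $|Z_\tau|\leq C/w+u^*$.
	In the one--sided case, Lemma \ref{Lem_side} also gives $Y_\tau=r$.
	Since $m\psi_\pm(r)\geq m^{0.49}$, condition \eqref{esc} holds at time $\tau$ with $R=r$.
	Lemma \ref{Lem_esc} then gives $\tau'-\tau\leq m^{-1/4}$.
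	All of this fails with probability at most $Ce^{-H}$.
\end{proof}

\section{Transience at an almost linear rate}\label{Sec_trans}

In this section, $f$ is given by \eqref{def_f}, and we prove Theorem \ref{main_1}.

\subsection{One cycle of the motion}\label{Sub_cycle}

\begin{Def}
	A measure $\nu$ is an \emph{$m$--lump at $x$} if it is supported in $[x-2r(m),x+2r(m)]$ and gives mass at most $m^{1/10}$ to the complement of $[x-2\varrho(m),x+2\varrho(m)]$.
	Its restriction to the latter interval is its \emph{core}.

	The polymer is \emph{ready at time $T$, with mass $m$ and base $x$}, if $|X_T-x-\ell|\leq2m^{-1/60}$ and $\mu_T=\nu_0+\omega$, where $\nu_0$ is an $m$--lump at $x$ with $|\nu_0|=m$, and the measure $\omega$ satisfies
	\begin{align}\label{dust}
		\omega((x-3,\infty))\leq2,\quad \omega((x+\ell-4,\infty))\leq1,\quad \omega((x+\ell+\tfrac12,\infty))=0.
	\end{align}
\end{Def}

Whenever $T$ is a stopping time, the data $m,x,\nu_0$ are understood to be $\mathcal F_T$--measurable.

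\begin{Prop}\label{Prop_cycle}
	Suppose that the polymer is ready at a stopping time $T$, with sufficiently large mass $m$ and base $x$.
	Then there are a stopping time $T'$ and disjoint events $\mathsf L,\mathsf R\in\mathcal F_{T'}$ with the following properties, all probabilities being conditional on $\mathcal F_T$.
	\begin{itemize}
		\item[(i)] On $\mathsf L\cup\mathsf R$ the polymer is ready at time $T'$, with some mass $m'$ and base $x'\geq x+4$.
		Moreover $1\leq T'-T\leq11m$, and $X_t\in[x+\ell-2,x+3\ell]$ for $t\in[T,T']$.
		\item[(ii)] We have $m'\in[m/3,m]$ on $\mathsf R$, and $m'\in[3m/2,3m]$ on $\mathsf L$.
		\item[(iii)] We have $\p(\mathsf L\cup\mathsf R)\geq1-C\exp(-m^\gamma)$ and $\p(\mathsf L)\geq\exp(-m^{8\eps})$.
		\item[(iv)] If $Q(m)\leq99.5$, then $\p(\mathsf R)\leq C\exp(-m^\gamma)$.
		If $Q(m)\geq100+\eps/2$, then $\p(\mathsf L)\leq C\exp(-m^\eta)$.
	\end{itemize}
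\end{Prop}
\begin{proof}
	Let $x=0$.
	The cycle consists of stays in wells, separated by flights.
	We stop and declare a failure as soon as one of the requirements below is violated.
	We begin with three observations that apply to each stay and each flight.

	(a) Consider a stay satisfying Assumption \ref{Ass_well}, with bottom $x_i$ and curvature $\kappa$.
	We require its exit to be regular.
	Let $\nu_i$ be the occupation measure of its part $[0,\tau]$.
	Then $|\nu_i|=\kappa+O(m^{1/20})$, the support is within distance $r$ of $x_i$, and the mass farther than $\varrho$ from $x_i$ is at most $1+m^{1/20}$.
	So $\nu_i$ is an $m'$--lump at $x_i$ for every $m'\in[m/3,3m]$.
	The part $[\tau,\tau']$ of a stay, and each flight, will last at most $m^{-1/4}$.
	Together they add mass at most $1$, which we call dust.

	(b) The polymer will stay to the right of $\ell-11/10$.
	The part of $\omega$ in $(-\infty,-3]$ exerts no force there, and the rest of $\omega$ and the dust exert a force $O(1)$.
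	An $m$--lump $\nu$ at $z$ with $|\nu|\leq9m$ satisfies
	\begin{align*}
		\|f*\nu-|\nu|f(\cdot-z)\|_\infty\leq Cm\varrho.
	\end{align*}
	Hence during a flight $F_t=m\Theta+O(m\varrho)$, where $\Theta$ is an explicit sum of translates of $f$.
	A flight starts at distance $\delta$ from the last bottom.
	It ends on reaching distance $m^{-1/60}$ from the next zero of $\Theta$.
	In each case below, $\Theta$ points towards that zero and vanishes linearly at it.
	So $|\Theta|\geq cm^{-1/60}\gg\varrho$ between the point at distance $\delta/2$ from the last bottom and the end of the flight.
	By Lemma \ref{App_1}, except with probability $\exp(-cm^{59/60})$, the flight is completed within time $Cm^{-59/60}$ without leaving this region.
	We require this too.

	(c) Near each well, \eqref{local} writes the force of the earlier lumps as an affine function plus $\psi_\pm$--terms coming from one lump.
	We take the zero of the affine function as the bottom, and the absolute value of its slope as $\kappa$.
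	The core of that lump, suitably translated, is the measure $\nu$ of Assumption \ref{Ass_well}.
	The $\psi_\pm$--terms of its remaining mass are at most $m^{1/10}(5r)^{98}\leq1$ within distance $2r$ of the bottom, and at most $m^{1/10}$ within distance $\delta$.
	We include them in $e$, with the forces of $\omega$ and of the earlier dust.
	Since $f(y)=y$ for $|y|\leq2$, the stay itself contributes exactly the integral in \eqref{well}.
	Thus Assumption \ref{Ass_well} holds, with $D$ depending only on $f$, once we know that the bottom is within $O(\varrho)$ of its nominal position.

	(First well).
	Near $\ell$, the affine part of the force at a point $y$ is $-\frac12\int(y-z-\ell)\nu_0(\rd z)$.
	So $\kappa=m/2$ and the bottom is $x_1=\ell+O(\varrho)$.
	This is the two--sided case.
	After the stay, $|\nu_1|=m/2+O(m^{1/20})$, and the next flight is governed by
	\begin{align*}
		\Theta_1(y):=f(y)+\tfrac12f(y-\ell).
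	\end{align*}
	By Lemma \ref{Lem_g} (i) and (ii), $\Theta_1>0$ on $(\ell,2\ell)$ and $\Theta_1<0$ on $(\ell-1,\ell)$.
	It vanishes at $2\ell$ with slope $-1/4$, and at $\ell-1$ with slope $-8$.

	If the exit is to the right, the polymer flies to $2\ell-m^{-1/60}$.
	This ends the cycle and defines $\mathsf R$, with new lump $\nu_1$, $m':=|\nu_1|$ and $x':=x_1$.

	(Second well).
	If the exit is to the left, the polymer flies to $\ell-1+m^{-1/60}$.
	Near $\ell-1$, the affine part of the force is
	\begin{align*}
		\int\Big\{\frac12-\frac{17}2(y-z-\ell+1)\Big\}\nu_0(\rd z)+\int(y-z)\,\nu_1(\rd z).
	\end{align*}
	Hence $\kappa=8m+O(m^{1/20})$ and the bottom is $x_2=\ell-1+O(\varrho)$.
	This is the one--sided case, and we require an exit to the right.
	The next flight is governed by
	\begin{align*}
		\Theta_2(y):=\Theta_1(y)+8f(y-\ell+1).
	\end{align*}
	Put $y_3:=2\ell-19/20$.
	We have $\Theta_2>0$ on $(\ell-1,\ell+1]$ by Lemma \ref{Lem_g} (iii), and on $[\ell+1,2\ell-1]$ by (i).
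	For $z\geq-1/5$ we have $\Theta_2(2\ell-1+z)=h(z)$.
	So by (iv), $\Theta_2>0$ on all of $(\ell-1,y_3)$, and it vanishes at $y_3$ with slope $-2$.
	The polymer flies to $y_3-m^{-1/60}$.

	(Third well).
	Near $y_3$ the lump $\nu_0$ exerts no force.
	By \eqref{local}, the affine part of the force is
	\begin{align*}
		\int\Big\{-\frac1{64}-\frac14\Big(y-z-\ell-\frac1{20}\Big)\Big\}\nu_2(\rd z)+\frac14|\nu_1|.
	\end{align*}
	Hence $\kappa=2m+O(m^{1/20})$ and the bottom is $x_3=y_3+O(\varrho)$.
	This is again the one--sided case, and we require an exit to the right.
	The last flight is governed by $\Theta_3(y):=\Theta_2(y)+2f(y-y_3)$.
	By Lemma \ref{Lem_g} (iv) and (i), $\Theta_3>0$ on $(y_3,y_3+\ell)$, and it vanishes at $y_3+\ell$ with slope $-1$.
	The polymer flies to $y_3+\ell-m^{-1/60}$.
	This ends the cycle and defines $\mathsf L$, with new lump $\nu_3$, $m':=|\nu_3|$ and $x':=x_3$.

	(Conclusion).
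	In both cases $|X_{T'}-x'-\ell|\leq2(m')^{-1/60}$.
	The new remainder consists of $\omega$, the older lumps and the dust.
	The older lumps lie to the left of $x'-3$.
	The dust has mass at most $1$ and lies to the left of $x'+\ell+1/2$.
	Since $x'-3>\ell-4$ and $x'+\ell-4>\ell+1/2$, the conditions \eqref{dust} pass to the new remainder.
	This proves (i) and (ii).
	Statements (iii) and (iv) follow from (b) and Proposition \ref{Prop_well}, applied conditionally at the start of each stay.
	For the lower bound on $\p(\mathsf L)$ we use $8\eps<\gamma$.
\end{proof}

\subsection{Growth of the mass}\label{Sub_growth}

The function $s(m):=\log\log(1/w_-(m))$ is continuous and increases to infinity.
By \eqref{psi}, $w_-(m)\leq3w_-(3m)$, so $s(3m)-s(m)\to0$.
Define $a_k$ and $d_k$ by
\begin{align*}
	s(a_k)=2\pi k+\pi/2,\qquad s(d_k)=2\pi k+3\pi/2.
\end{align*}
Since $\log m=(Q(m)+1)e^{s(m)}$ and $Q(m)=99+\eps-\sin s(m)$, we have for large $k$
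\begin{align}\label{levels}
\begin{split}
	&9a_k<d_k<a_{k+1}=a_k^{\exp(2\pi)}\leq a_k^{540},\\
	&Q\leq99.5\ \text{ on }[a_k,3a_k],\qquad Q\geq100+\eps/2\ \text{ on }[d_k/3,d_k].
\end{split}
\end{align}
So the mass is pushed up near $a_k$ and pushed down near $d_k$.

\begin{Lem}\label{Lem_epoch}
	Let $k$ be large, and suppose that the polymer is ready at a stopping time with mass in $[a_k,3a_k]$.
	Run successive cycles until the mass is at least $a_{k+1}$.
	Except with conditional probability $1/a_k$, no cycle fails, the final mass is in $[a_{k+1},3a_{k+1}]$, and the number of cycles is finite and at least $n_k:=\exp(a_k^\eta/2)$.
\end{Lem}
\begin{proof}
	Call a cycle exceptional if it fails, or if it starts with mass at most $3a_k$ and is of type $\mathsf R$.
	We stop at the first exceptional cycle.
	By Proposition \ref{Prop_cycle} (ii), every cycle that we run starts with mass in $[a_k,a_{k+1})$.
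	By \eqref{levels}, it is exceptional with conditional probability at most $C\exp(-a_k^\gamma)$.

	Choose an integer $J\leq C\log a_k$ with $(3/2)^J\geq a_{k+1}$.
	Any $J$ consecutive cycles of type $\mathsf L$ end the run.
	So, from any stage, the run ends within $J$ further cycles with conditional probability at least
	\begin{align*}
		\exp(-Ja_{k+1}^{8\eps})\geq\exp(-a_k^{\gamma/4}),
	\end{align*}
	because $540\cdot8\eps<\gamma/4$.
	Put $N_k:=\lceil\exp(a_k^{\gamma/2})\rceil$.
	The probability that the run has more than $N_k$ cycles, or contains an exceptional one, is at most
	\begin{align*}
		\left(1-\exp(-a_k^{\gamma/4})\right)^{\lfloor N_k/J\rfloor}+CN_k\exp(-a_k^\gamma)\leq\frac1{2a_k}.
	\end{align*}

	Finally, the mass can exceed $d_k$ only through a cycle of type $\mathsf L$ that starts with mass in $[d_k/3,d_k]$.
	By \eqref{levels} and Proposition \ref{Prop_cycle} (iv), each cycle has conditional probability at most $C\exp(-a_k^\eta)$ of being of this kind.
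	So the mass reaches $a_{k+1}$ in fewer than $n_k$ cycles with probability at most $Cn_k\exp(-a_k^\eta)\leq1/(2a_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_1}]
	Fix $k_0$ so large that all the above estimates hold for $m\geq a_{k_0}$, and $\sum_{k\geq k_0}1/a_k\leq1/2$.
	Put $m_0:=a_{k_0}$.
	On $[0,m_0+1]$ the drift in \eqref{SDE} is bounded by $(m_0+1)\|f\|_\infty$.
	By Girsanov's theorem, the laws of $X$ and $B$ on this interval are equivalent.
	Hence, with positive probability, $|X_t|\leq\varrho(m_0)$ for $t\leq m_0$, and $X$ then hits $\ell$ before $-1$ at a time $T_0\leq m_0+1$.
	On this event the polymer is ready at time $T_0$, with mass $m_0$ and base $x_0=0$.

	Now apply Lemma \ref{Lem_epoch} successively for $k=k_0,k_0+1,\ldots$.
	With conditional probability at least $1/2$, its conclusion holds for every $k$.
	On this event the polymer is ready at times $T_0<T_1<\cdots$, with masses $m_n$ and bases $x_n\geq4n$.
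	Suppose that cycle $n$ belongs to the run with index $k>k_0$.
	Then $n\geq n_{k-1}$, and therefore
	\begin{align*}
		m_n<a_{k+1}=a_{k-1}^{\exp(4\pi)}\leq(2\log n)^{A_0},\qquad A_0:=e^{4\pi}/\eta.
	\end{align*}
	By Proposition \ref{Prop_cycle} (i), for all large $n$,
	\begin{align*}
		n\leq T_n\leq T_{n+1}\leq Cn(\log n)^{A_0},\qquad X_t\geq4n\ \text{ for }t\in[T_n,T_{n+1}].
	\end{align*}
	Hence $X_t\geq ct/(\log t)^{A_0}$ for all large $t$.
	This gives the lower bound with $A:=A_0+1$.

	We have $X_t\in[-1,\ell]$ for $t\leq T_0$, and $X_t\in[x_n+\ell-2,x_n+3\ell]$ for $t\in[T_n,T_{n+1}]$.
	Since $x_n$ increases, $X_s-X_t\leq3\ell$ whenever $s\leq t$.
	The upper bound now follows from Proposition \ref{main_2}.
	Since $f$ is odd, $-X$ solves \eqref{SDE} with $B$ replaced by $-B$, and so has the same law as $X$.
\end{proof}

\section{Polymers with bounded backtracking}\label{Sec_upper}

In this section, $f$ is any Lipschitz continuous function supported in an interval $[-K,K]$.
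We show that a polymer which never goes far back must spend an average time of order at least $\log n$ per unit length on its way to $n$.

\begin{proof}[Proof of Proposition \ref{main_2}]
	Let $T_n$ be the hitting time of $n\in\mathbb N$.
	If some $T_n$ is infinite, then $X$ is bounded above and there is nothing to prove.
	On $\{T_n<\infty\}$ put
	\begin{align*}
		\lambda_n:=1+\mu_{T_n}([n-R-K-1,n]),\qquad v_n:=(\|f\|_\infty+R+2)\lambda_n.
	\end{align*}
	During $[T_n,T_n+1/\lambda_n]$, as long as $X\geq n-R-1$, the drift is bounded by $\|f\|_\infty\lambda_n$.
	Consider the event
	\begin{align*}
		|B_{T_n+s}-B_{T_n}+v_ns|\leq1/2\quad\text{for all }0\leq s\leq1/\lambda_n.
	\end{align*}
	It forces $X$ to hit $n-R-1$ after $T_n$ and before $T_{n+1}$.
	Call the latter event $E_n$; it belongs to $\mathcal F_{T_{n+1}}$.
	By Lemma \ref{App_1} (ii), there is $C_0=C_0(f,\sigma,R)$ such that
	\begin{align*}
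		\p(E_n\mid\mathcal F_{T_n})\geq c\exp(-C_0\lambda_n)\quad\text{on }\{T_n<\infty\}.
	\end{align*}
	No $E_n$ occurs on $\Omega_R$.
	By L\'evy's conditional Borel--Cantelli lemma (Theorem 12.15 in \cite{Wi}), $\Sigma:=\sum_n\exp(-C_0\lambda_n)$ is almost surely finite on $\Omega_R\cap\bigcap_n\{T_n<\infty\}$.
	Each point lies in at most $R+K+2$ of the intervals that define the $\lambda_j$.
	So Jensen's inequality gives
	\begin{align*}
		\frac n{C_0}\log\frac n\Sigma\leq\sum_{j=1}^n\lambda_j\leq n+(R+K+2)T_n.
	\end{align*}
	Thus $\liminf_nT_n/(n\log n)$ is bounded below by a positive constant.
	Since $X_t<n+1$ for $t<T_{n+1}$, the proposition follows.
\end{proof}

\section{Appendix}

\subsection{On Brownian motion with drift}

The following statements are also used conditionally after a stopping time.

\begin{Lem}\label{App_1}
	\begin{itemize}
		\item[(i)]
		Let $\rd Y_t=\rd B_t+\alpha_t\rd t$ with $Y_0=y_1\in(y_0,y_2)$.
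		Let $v>0$ and $T:=2(y_2-y_0)/v$.
		Suppose that $\alpha_t\geq v$ for $t\leq T$, as long as $Y$ has stayed in $[y_0,y_2]$.
		Then $Y$ hits $y_2$ before $y_0$ and by time $T$, except with probability $\exp(-v(y_1-y_0)/\sigma^2)$.
		\item[(ii)]
		For $v\in\real$ and $a,T>0$,
		\begin{align*}
			\p\Big(\sup_{s\leq T}|B_s+vs|\leq a\Big)\geq\exp\Big(-\frac{v^2T}{2\sigma^2}\Big)\,\p\Big(\sup_{s\leq T}|B_s|\leq a\Big).
		\end{align*}
	\end{itemize}
\end{Lem}
\begin{proof}
	For (i), the stated probability is that of $\inf_{s\geq0}(B_s+vs/2)\leq-(y_1-y_0)$.
	Off this event, $Y_s>y_0+vs/2$ up to the minimum of $T$ and the exit time, which gives the claim.

	For (ii), Girsanov's theorem writes the left hand side as
	\begin{align*}
		e^{-v^2T/(2\sigma^2)}\,\e\Big[e^{vB_T/\sigma^2};\ \sup_{s\leq T}|B_s|\leq a\Big].
	\end{align*}
	By symmetry, the exponential inside the expectation may be replaced by $\cosh(vB_T/\sigma^2)\geq1$.
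\end{proof}

\subsection{On two Wiener integrals}

\begin{Lem}\label{App_2}
	In the notation of section \ref{Sec_well}, $\p(\mathcal G_H^c)\leq e^{-H}$ for $H\in[m^\eta,m^\gamma]$ and large $m$.
\end{Lem}
\begin{proof}
	For $t\leq\kappa-1$, the variables $N_t$ and $M_t$ are centered Gaussian.
	Using $2(\Lambda_t-\Lambda_s)=u_s^2-u_t^2$ and \eqref{kernel}, we get
	\begin{align*}
		\e[N_t^2]=\sigma^2\int_{u_t}^\kappa x^2e^{u_t^2-x^2}\rd x\leq Cu_t,\qquad
		\e[M_t^2]\leq C\int_0^tu_s^{-4}\rd s\leq Cu_t^{-2}.
	\end{align*}
	Take a grid of mesh $m^{-10}$ in $[0,\kappa-1]$.
	The bounds defining $\mathcal G_H$ hold at all grid points with $H/2$ in place of $H$, except with probability $Cm^{11}e^{-cH^2}$.

	Except with probability $e^{-cm}$, we also have $|B|\leq m$ on $[0,\kappa]$, and $B$ oscillates by at most $m^{-4}$ on each grid interval.
	On this event, integration by parts gives $|N_t|\leq Cm^2$.
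	The process $N_t-u_tB_t$ has derivative $B_t-u_tN_t$, and $M_t=\int_0^tN_su_s^{-2}\rd s$.
	So $N$ and $M$ oscillate by $O(m^{-3})$ on each grid interval, which is negligible compared with $H/\kappa$.
	Since $H\geq m^\eta$, the total exceptional probability is at most $e^{-H}$ for large $m$.
\end{proof}

\end{document}
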